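\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\RN}{\R^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\DO}{\partial\Omega}
\newcommand{\DOA}{(\partial\Omega)_\alpha}
\newcommand{\DOB}{(\partial\Omega)_\beta}
\newcommand{\OA}{\Omega^{*,\alpha}}
\newcommand{\OB}{\Omega^{*,\beta}}
\newcommand{\LO}{L^1_p(\Omega)}
\newcommand{\WO}{W^1_p(\Omega)}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Qc}{{\mathcal Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lng}{length}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

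\title{Boundary values of Sobolev functions\\
by averaging a nearest point map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shvartsman's description of the boundary values
of $W^1_p(\Omega)$, $p>n$, on an arbitrary domain $\Omega\subset\RN$.
The proof also shows that the dilation constant in his criterion may be
any number greater than $1$.
\end{abstract}

\section{Introduction}

{\bf 1.1. The trace problem.}
Let $\Omega\ne\RN$ be a domain in $\RN$ and let $n<p<\infty$. The space
$\LO$ is defined by the seminorm $\|\nabla F\|_{L_p(\Omega)}$, and $\WO$
by the norm $\|F\|_{L_p(\Omega)}+\|\nabla F\|_{L_p(\Omega)}$. We always
take continuous representatives. Which functions occur as boundary values
of elements of these spaces?

For Lipschitz domains the answer is due to Gagliardo \cite{Ga}, and many
domains with singularities are treated by Maz'ya and Poborchi \cite{MP}.
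Shvartsman \cite{S2}, building on his work on closed sets \cite{S1},
answered the question with no assumption on $\Omega$. Our purpose is to
give a simpler proof of his result.

All distances and arc lengths are taken in the uniform norm $\|\cdot\|$.
A cube is a set $Q=Q(x,r)=\{y:\|y-x\|\le r\}$. We write $x_Q$ for its
center and put $\eta Q=Q(x,\eta r)$. Note that $|Q|=(\diam Q)^n$. Let
$$
\delta(x)=\dist(x,\DO),\qquad
\Oc_\ve=\{x\in\Omega:\delta(x)<\ve\},\quad 0<\ve\le\infty .
$$

\medskip
{\bf 1.2. Subhyperbolic metrics and the trace.}
For $0<\alpha\le1$ and $x,y\in\Omega$ put
$$
\len_\alpha(\gamma)=\int_\gamma\delta^{\alpha-1}ds,\quad
d_\alpha(x,y)=\inf_\gamma\len_\alpha(\gamma),\quad
\rho_\alpha(x,y)=d_\alpha(x,y)+\|x-y\|^\alpha,
$$
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in
$\Omega$. The metric $d_\alpha$ goes back to Gehring and Martio \cite{GM}.
Using the Euclidean norm would change it by a factor controlled by $n$.

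Let $\OA$ be the completion of $(\Omega,\rho_\alpha)$ and let
$\DOA=\OA\setminus\Omega$. The function $d_\alpha$ extends to $\OA$ by
continuity, and the identity map of $\Omega$ extends to a continuous map
$\ell:\OA\to\overline\Omega$. One point of $\DO$ may have many preimages
under $\ell$, as happens on a slit, or none.

Unless stated otherwise, $\alpha=(p-n)/(p-1)$. By an inequality of Buckley
and Stanoyevitch \cite{BS},
\begin{equation}\label{BS}
|F(x)-F(y)|\le C(n,p)\,\rho_\alpha(x,y)^{1-1/p}\,
\|\nabla F\|_{L_p(\Omega)},\qquad x,y\in\Omega .
\end{equation}
(For completeness, Lemma \ref{L-chain} includes a proof.) Hence each
$F\in\LO$ extends continuously to $\OA$. The restriction of this extension
to $\DOA$ is the {\it trace} $\tr F$. The spaces $\tr\LO$ and $\tr\WO$
carry the quotient (semi)norms.

\medskip
{\bf 1.3. Main results.}

\begin{definition}[\cite{S2}]
Let $Q\subset\Omega$ be a cube. A point $a\in\DO$ is {\it $Q$-visible} if
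$(a,y]\subset\Omega$ for all $y\in Q$. An element $\omega\in\DOA$ is
{\it $Q$-visible} if $\ell(\omega)$ is $Q$-visible and $\omega$ is the
limit in $\OA$ of a sequence of points of $(\ell(\omega),x_Q]$.
\end{definition}

Let $V_\eta(Q)$ be the set of $Q$-visible $\omega\in\DOA$ with
$\ell(\omega)\in\eta Q$. For $f:\DOA\to\R$ and an open set
$G\subset\Omega$ we put
\begin{gather*}
\osc_\eta(f;Q)=\sup\{|f(\omega)-f(\omega')|:\omega,\omega'\in V_\eta(Q)\}
\qquad(\sup\emptyset=0),\\
N_\eta(f;G)=\sup\Big(\sum_i\frac{\osc_\eta(f;Q_i)^p}
{(\diam Q_i)^{p-n}}\Big)^{1/p}.
\end{gather*}
The last supremum is over all finite families of pairwise disjoint cubes
$Q_i\subset G$.

\begin{theorem}\label{T-L}
Let $\eta>1$. A function $f:\DOA\to\R$ belongs to $\tr\LO$ if and only if
it is $d_\alpha$-continuous and $N_\eta(f;\Omega)<\infty$. In this case
$$\|f\|_{\tr\LO}\sim N_\eta(f;\Omega),$$
with constants depending only on $n,p,\eta$.
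\end{theorem}

Now let $\theta>1$ and let $\Qc$ be a covering of $\Omega$ by
non-overlapping cubes $K\subset\Omega$ with
$\theta^{-1}\diam K\le\dist(K,\DO)\le\theta\diam K$. Let $a_K\in\DO$ be a
point nearest to $K$, in either the uniform or the Euclidean norm. Let
$\omega_K\in\DOA$ be the limit of $a_K+t(x_K-a_K)$ as $t\to0+$; its
existence is checked in Section 5. Define $T:\Omega\to\DOA$ almost
everywhere by $T|_K=\omega_K$.

\begin{theorem}\label{T-W}
Let $\eta>1$ and $0<\ve<\infty$. A function $f:\DOA\to\R$ belongs to
$\tr\WO$ if and only if it is $d_\alpha$-continuous,
$f\circ T\in L_p(\Oc_\ve)$ and $N_\eta(f;\Oc_\ve)<\infty$. In this case
$$\|f\|_{\tr\WO}\sim\|f\circ T\|_{L_p(\Oc_\ve)}+N_\eta(f;\Oc_\ve),$$
with constants depending only on $n,p,\eta,\theta,\ve$.
\end{theorem}

For $\eta\ge41$ and $\eta\ge22\theta^2$ respectively, these are Theorems
5.1 and 5.3 of \cite{S2}, the general forms of its main Theorems 1.8 and
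1.9. Our $N_\eta^p$ is the quantity $\inf\lambda$ there. The range
$\eta>1$ cannot be enlarged, because $V_\eta(Q)$ is empty for $\eta\le1$.
We also recover the linear extension theorem of \cite{S2} (Remark
\ref{R-lin}) and, in a supplementary Section 6, its criterion in terms of
sharp maximal functions.

\medskip
{\bf 1.4. The method and earlier work.}
The only earlier proof we know is the original one. Its necessity part
uses a description of $\rho_\beta$ by chains of cubes,
Sobolev--Poincar\'e inequalities on $\Omega$ with an exponent $q<p$, and
the Hardy--Littlewood maximal theorem. Its sufficiency part uses Whitney
cubes, a partition of unity, a theorem on splitting a family of cubes into
disjoint subfamilies and, for $W^1_p$, a comparison of two coverings of
$\Omega$. Later Shvartsman \cite{S3} found a route through $A_1$-weights
and McShane's extension, but for the different problem of restricting
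$L^1_p(\RN)$ to a closed set.

We replace these tools by two direct estimates.

For necessity, we contract each cube $Q_i$ towards its visible point, all
by the same factor. The contracted cubes, once halved, have bounded
overlap. Morrey's inequality and a geometric series then suffice
(Section 3). The same estimate controls $f\circ T$ in both directions of
Theorem \ref{T-W}.

For sufficiency, we compose $f$ with a nearest point map
$\pi:\Omega\to\DOA$ and average over a cube centered at $x$ of size
proportional to $\delta(x)$. The gradient of this average at $x$ is bounded
by the oscillation of $f$ seen from a single cube. A greedy choice of
disjoint cubes integrates the bound (Section 4).

Several ingredients are borrowed. Attaching an element of $\DOA$ to a
nearest point, and seeing it from neighboring cubes, are ideas of
\cite{S2}. Our Lemmas \ref{L-met} and \ref{L-chain} are versions of
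estimates in Sections 2 and 3 of that paper, and are proved here in full.
In a half-space, with $\pi$ the vertical projection, our operator is
essentially Gagliardo's. Averaging with a variable radius is classical, see
Burenkov \cite{Bu} and Shan'kov \cite{Sh}; related operators for Lipschitz
functions appear in \cite{BB,BDS}. The construction of $\pi$ uses the usual
argument for measurable selections. Proposition \ref{P-res} is modeled on
the proof of Hardy's inequality by dilations, and Lemma \ref{L-pack} on
Vitali's covering lemma.

\section{Subhyperbolic metrics and a nearest point map}

The letter $C$ denotes constants which depend only on the numerical
parameters in play, such as $n,p,\eta$, and never on $\Omega$.

\begin{lemma}\label{L-met}
Let $\alpha\in(0,1]$ be arbitrary.

(i) If $y,z$ lie in an open or closed cube $U\subset\Omega$, then
$\rho_\alpha(y,z)\le C\|y-z\|^\alpha$. Consequently $\rho_\alpha$ induces
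the usual topology on $\Omega$, and $\DOA=\ell^{-1}(\DO)$.

(ii) Let $Q=Q(x,r)\subset\Omega$ and let $a\in\DO\cap\eta Q$ be
$Q$-visible. As $t\to0+$, the point $a+t(x-a)$ converges to an element
$e_\alpha(x,a)\in\DOA$, and
$$\rho_\alpha\big(a+t(x-a),e_\alpha(x,a)\big)\le C(\alpha,\eta)(tr)^\alpha,
\qquad0<t\le1.$$

(iii) Every rectifiable curve $\gamma\subset\Omega$ starting at $x$
satisfies
$$(\delta(x)+\lng\gamma)^\alpha\le\delta(x)^\alpha+\len_\alpha(\gamma).$$
Consequently $d_\alpha\le\rho_\alpha\le2d_\alpha$ on $\DOA\times\OA$.
\end{lemma}

\begin{proof}
(i) Some closed cube of diameter $\|y-z\|$ contained in $U$ contains $y$
and $z$. Let $c$ be its center. For $w\in[y,c]$ we have
$\delta(w)\ge\|w-y\|$, so $\len_\alpha[y,c]\le\|y-z\|^\alpha/\alpha$. The
same holds for $[z,c]$. In particular, a sequence tending to a point of
$\Omega$ in norm tends to it in $\rho_\alpha$, which gives the remaining
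claims.

(ii) The cube $a+t(Q-a)$ lies in $\Omega$, so $\delta(a+t(x-a))\ge tr$.
Hence the segment $(a,a+t(x-a)]$ has $\len_\alpha$ at most
$\int_0^t(ur)^{\alpha-1}\eta r\,du=\eta(tr)^\alpha/\alpha$. Its length is
at most $\eta tr$. Both assertions follow.

(iii) At arc length $s$ from $x$ we have $\delta\le\delta(x)+s$.
Integrating $(\delta(x)+s)^{\alpha-1}$ gives the first inequality. It
implies $\|x-y\|^\alpha\le\delta(x)^\alpha+d_\alpha(x,y)$, and
$\delta(x)\to0$ when $x$ tends to an element of $\DOA$.
\end{proof}

By (ii), the $Q$-visible elements are exactly the $e_\alpha(x_Q,a)$ with
$a$ a $Q$-visible point. By (iii), continuity on $\DOA$ means the same for
$d_\alpha$ and for $\rho_\alpha$.

\begin{lemma}\label{L-pi}
There is a Borel map $\pi:\Omega\to\DOA$, taking compact sets to relatively
compact sets, such that for every $y\in\Omega$:

(a) $\|y-\ell(\pi(y))\|=\delta(y)$ and
$\rho_\alpha(y,\pi(y))\le C\delta(y)^\alpha$;

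(b) $\pi(y)$ is $Q$-visible for every cube $Q$ contained in
$U_y=\{z:\|z-y\|<\delta(y)\}$.
\end{lemma}

\begin{proof}
Let $A(y)=\{a\in\DO:\|y-a\|=\delta(y)\}$. For a cube $D$, the set of $y$
with $A(y)\cap D\ne\emptyset$ is closed in $\Omega$. Enumerate the closed
dyadic cubes. Take the first one of side $1$ meeting $A(y)$, then its first
child meeting $A(y)$, and so on. The centers are Borel functions of $y$ and
converge to a point $a(y)\in A(y)$. Thus $a(\cdot)$ is Borel.

Apply Lemma \ref{L-met}(ii) with $Q=Q(y,\delta(y)/2)$ and $\eta=2$. It
shows that on $\Gamma=\{(y,a):y\in\Omega,\ a\in A(y)\}$ the map $e_\alpha$
is a locally uniform limit of continuous maps, hence continuous. The part
of $\Gamma$ over a compact subset of $\Omega$ is compact. So
$\pi(y)=e_\alpha(y,a(y))$ is Borel, has the compactness property, and
satisfies (a).

Let $Q\subset U_y$ and $a=a(y)$. Since $U_y$ is open and convex and
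$a\in\partial U_y$, we have $(a,z]\subset U_y\subset\Omega$ for all
$z\in U_y$. Thus $a$ is $Q$-visible. By Lemma \ref{L-met}(i) in $U_y$, the
$\rho_\alpha$-distance between $a+t(x_Q-a)$ and $a+t(y-a)$ tends to $0$
with $t$. Hence $\pi(y)=e_\alpha(x_Q,a)$, which proves (b).
\end{proof}

\section{A Hardy type inequality on a domain}

We use Morrey's inequality (see, e.g., \cite{MP}): if $q>n$ and $F$ is
continuous and of class $W^1_q$ near a cube $Q$, then
\begin{equation}\label{Mor}
|F(x)-F(y)|\le C(n,q)(\diam Q)^{1-n/q}\|\nabla F\|_{L_q(Q)},
\qquad x,y\in Q.
\end{equation}

\begin{proposition}\label{P-res}
Let $F$ be continuous on $\OA$ and locally of class $W^1_p$ in $\Omega$.
Let $Q_i\subset\Omega$ be non-overlapping cubes, let
$\omega_i\in V_\eta(Q_i)$, and put $G=\Omega\cap\bigcup_i\eta Q_i$. Then
$$
\sum_i\frac{\sup_{Q_i}|F-F(\omega_i)|^p}{(\diam Q_i)^{p-n}}
\le C(n,p,\eta)\int_G\|\nabla F\|^p\,dx .
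$$
\end{proposition}

\begin{proof}
Write $Q_i=Q(x_i,r_i)$, $a_i=\ell(\omega_i)$ and $s=1-1/(2\eta)$. For
$k\ge0$ put
$$x_{ik}=a_i+s^k(x_i-a_i),\qquad P_{ik}=Q(x_{ik},s^kr_i/2).$$
By visibility and convexity,
$2P_{ik}=a_i+s^k(Q_i-a_i)\subset\Omega\cap\eta Q_i$. Since
$(1-s)\|x_i-a_i\|\le r_i/2$, we have $x_{i,k+1}\in P_{ik}$. Also
$x_{ik}\to\omega_i$ as $k\to\infty$. Applying \eqref{Mor} on
$Q_i,P_{i0},P_{i1},\dots$ and adding, we get
\begin{equation}\label{tel}
\frac{\sup_{Q_i}|F-F(\omega_i)|}{(\diam Q_i)^{1-n/p}}
\le C\|\nabla F\|_{L_p(Q_i)}
+C\sum_{k\ge0}s^{k(1-n/p)}\|\nabla F\|_{L_p(P_{ik})}.
\end{equation}

Fix $k$ and $z\in\Omega$, and let $R=s^{-k}\delta(z)$. If $z\in P_{ik}$,
then
$$s^kr_i/2\le\delta(z)\le\|z-a_i\|\le2\eta s^kr_i .$$
Thus $R/(2\eta)\le r_i\le2R$. As $z\in\eta Q_i$, it follows that
$Q_i\subset Q(z,4\eta R)$. By comparison of volumes, $z$ lies in $P_{ik}$
for at most $(8\eta^2)^n$ indices $i$. Therefore, for every $k$,
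$$\sum_i\|\nabla F\|^p_{L_p(P_{ik})}\le(8\eta^2)^n\|\nabla F\|^p_{L_p(G)}.$$
Now take the $\ell_p$-norm of \eqref{tel} in $i$ and use the triangle
inequality. The series $\sum_ks^{k(1-n/p)}$ converges because $p>n$.
\end{proof}

\section{An averaging extension operator}

Fix $\eta>1$ and let $\tau=(\eta-1)/(\eta+1)$, so that
$\eta(1-\tau)=1+\tau$. To each $x\in\Omega$ we attach two cubes,
$$Q_x=Q\big(x,(1-\tau)\delta(x)\big),\qquad
B_x=Q\big(x,\tau\delta(x)/5\big).$$
If $y\in2B_x$, then $\|y-x\|<\tau\delta(x)/2$. Hence
$\|z-y\|<(1-\tau/2)\delta(x)<\delta(y)$ for all $z\in Q_x$, that is,
$Q_x\subset U_y$. Also
$\|\ell(\pi(y))-x\|\le\delta(y)+\|y-x\|<(1+\tau)\delta(x)$. By Lemma
\ref{L-pi}(b),
\begin{equation}\label{key}
\pi(2B_x)\subset V_\eta(Q_x).
\end{equation}

\begin{lemma}\label{L-pack}
Let $u\ge0$ be a bounded measurable function on a compact set
$A\subset\Omega$. There are finitely many points $x_i\in A$ such that the
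cubes $Q_{x_i}$ are pairwise disjoint and
$$\int_Au\,dx\le2(2/\tau)^n\sum_iu(x_i)|Q_{x_i}|.$$
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_{i-1}$, consider all $x\in A$ for which $Q_x$ misses
$Q_{x_1},\dots,Q_{x_{i-1}}$. Among them choose a point $x_i$ at which $u$
is at least half of its supremum over these $x$. The chosen cubes are
disjoint, lie in a bounded set and have sizes bounded below, so the process
stops.

For $x\in A$ let $i$ be the first index with $Q_x\cap Q_{x_i}\ne\emptyset$.
Then $u(x)\le2u(x_i)$, and
$$\|x-x_i\|\le(1-\tau)(\delta(x)+\delta(x_i))
\le(1-\tau)(2\delta(x_i)+\|x-x_i\|).$$
So $x\in(2/\tau)Q_{x_i}$. Thus
$u\le2\sum_iu(x_i)\chi_{(2/\tau)Q_{x_i}}$ on $A$, and we integrate.
\end{proof}

Let $f:\DOA\to\R$ be continuous. By Lemma \ref{L-pi}, the function
$f\circ\pi$ is Borel and locally bounded on $\Omega$. We put $Ef=f$ on
$\DOA$ and
$$
Ef(x)=\frac1{|B_x|}\int_{B_x}f(\pi(y))\,dy,\qquad x\in\Omega .
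$$

\begin{proposition}\label{P-ext}
The function $Ef$ is locally Lipschitz in $\Omega$ and continuous on $\OA$.
For $0<\ve\le\infty$,
$$\|\nabla Ef\|_{L_p(\Oc_{\ve/2})}\le C(n,p,\eta)\,N_\eta(f;\Oc_\ve).$$
\end{proposition}

\begin{proof}
Let $x\in\Omega$, let $b=\tau\delta(x)/5$, and let $\|x'-x\|=tb/2$ with
$0<t<1$. The centers of $B_x$ and $B_{x'}$, as well as their radii, differ
by at most $tb/2$. Hence $(1-t)B_x\subset B_{x'}\subset(1+t)B_x$. The
probability densities $\chi_{B_x}/|B_x|$ and $\chi_{B_{x'}}/|B_{x'}|$
therefore vanish outside $2B_x$ and are both at least $1/|(1+t)B_x|$ on
$(1-t)B_x$. So their distance in $L_1$ is at most
$2-2(\frac{1-t}{1+t})^n\le4nt$. Integrating their difference against
$f\circ\pi-f(\pi(x))$ gives
$$
|Ef(x')-Ef(x)|\le\frac{8n\|x'-x\|}{b}\,
\sup_{y\in2B_x}|f(\pi(y))-f(\pi(x))| .
$$
Since $f\circ\pi$ is locally bounded, $Ef$ is locally Lipschitz.

Let $u=\|\nabla Ef\|^p$ at the points where $Ef$ is differentiable, and
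$u=0$ on the remaining null set. By \eqref{key} the last supremum is at
most $\osc_\eta(f;Q_x)$, so
$$u(x)|Q_x|\le C\,\frac{\osc_\eta(f;Q_x)^p}{(\diam Q_x)^{p-n}}
\qquad\text{for every }x\in\Omega .$$
If $x\in\Oc_{\ve/2}$, then $Q_x\subset\Oc_\ve$. Lemma \ref{L-pack} now
gives $\int_Au\,dx\le CN_\eta(f;\Oc_\ve)^p$ for every compact
$A\subset\Oc_{\ve/2}$. This proves the gradient estimate.

Finally, let $\omega\in\DOA$, $x\in\Omega$ and $y\in B_x$. By Lemmas
\ref{L-pi}(a) and \ref{L-met}(i),
$$\rho_\alpha(\pi(y),x)\le C\delta(x)^\alpha
\le C\|x-\ell(\omega)\|^\alpha\le C\rho_\alpha(x,\omega).$$
Thus $Ef(x)$ is an average of values which $f$ takes within distance
$C\rho_\alpha(x,\omega)$ of $\omega$. Since $f$ is continuous,
$Ef(x)\to f(\omega)$ as $x\to\omega$.
\end{proof}

\section{Restrictions and extensions: proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T-L}]
{\it (Necessity.)} Let $f=\tr F$ with $F\in\LO$. Then $f$ is continuous.
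Let $Q_i\subset\Omega$ be disjoint cubes and let
$\omega_i,\omega_i'\in V_\eta(Q_i)$. We have
$$|f(\omega_i)-f(\omega_i')|\le
|F(x_{Q_i})-f(\omega_i)|+|F(x_{Q_i})-f(\omega_i')|.$$
Two applications of Proposition \ref{P-res} give
$N_\eta(f;\Omega)\le C\|\nabla F\|_{L_p(\Omega)}$.

{\it (Sufficiency.)} By Proposition \ref{P-ext} with $\ve=\infty$, the
function $Ef$ belongs to $\LO$, has trace $f$, and satisfies
$\|\nabla Ef\|_{L_p(\Omega)}\le CN_\eta(f;\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-W}]
Let $K\in\Qc$ and $y\in K$. In the norm used to choose $a_K$, each point of
$(a_K,y]$ is closer to $K$ than $a_K$ is. So this segment misses $\DO$ and
lies in $\Omega$. By Lemma \ref{L-met}(ii),
$\omega_K=e_\alpha(x_K,a_K)$ exists. As
$\dist(a_K,K)\le\sqrt n\,\theta\diam K$, we have $\omega_K\in V_\mu(K)$
with $\mu=1+2\sqrt n\,\theta$.

Let $0<\sigma<\infty$. If $K$ meets $\Oc_\sigma$, then
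$\diam K<\theta\sigma$. Hence
$|K|\le(\theta\sigma)^p(\diam K)^{n-p}$ and, since $a_K\in\mu K$, also
$\Omega\cap\mu K\subset\Oc_{\mu\theta\sigma}$. Apply Proposition
\ref{P-res} to these cubes, with $\mu$ in place of $\eta$. For every $F$ as
in that proposition we obtain
\begin{equation}\label{Har}
\|F-F\circ T\|_{L_p(\Oc_\sigma)}\le
C\sigma\|\nabla F\|_{L_p(\Oc_{\mu\theta\sigma})}.
\end{equation}

{\it (Necessity.)} Let $f=\tr F$ with $F\in\WO$. By Theorem \ref{T-L}, $f$
is continuous and $N_\eta(f;\Oc_\ve)\le C\|F\|_{\WO}$. By \eqref{Har} with
$\sigma=\ve$, we have $\|f\circ T\|_{L_p(\Oc_\ve)}\le C\|F\|_{\WO}$.

{\it (Sufficiency.)} Take $\sigma=\ve/(2\mu\theta)$. Proposition
\ref{P-ext} and \eqref{Har} for $F=Ef$ give
$$\|Ef\|_{L_p(\Oc_\sigma)}+\|\nabla Ef\|_{L_p(\Oc_\sigma)}
\le\|f\circ T\|_{L_p(\Oc_\ve)}+CN_\eta(f;\Oc_\ve).$$
The function $\psi=\max\{0,1-\delta/\sigma\}$ is $1/\sigma$-Lipschitz,
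vanishes on $\Omega\setminus\Oc_\sigma$, and tends to $1$ as $\delta\to0$.
So $\psi Ef$ belongs to $\WO$ and has trace $f$. Its norm is at most $C$
times the right-hand side above.
\end{proof}

\begin{remark}\label{R-lin}
The maps $f\mapsto Ef$ and $f\mapsto\psi Ef$ are linear. Take $\eta=2$,
$\ve=1$, $\theta=4$, and let $\Qc$ be a Whitney decomposition of $\Omega$.
We obtain linear right inverses of the trace on $\LO$ and on $\WO$, with
norms at most $C(n,p)$. This gives \cite[Theorem 1.12]{S2}.
\end{remark}

\section{Sharp maximal functions}

We finish by deducing \cite[Theorem 6.1]{S2} from the main theorems. This
needs a localized form of \eqref{BS}. Its proof uses only Lemma \ref{L-met}
and \eqref{Mor}, and its case $q=p$ gives \eqref{BS} itself.

\begin{lemma}\label{L-chain}
Let $n<q\le p$ and $\beta=(q-n)/(q-1)$. Let $x,y\in\Omega$ be distinct and
put $R=(2\rho_\beta(x,y))^{1/\beta}$. Then
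$\rho_\alpha(x,y)\le CR^\alpha$, and for every $F\in\LO$
$$|F(x)-F(y)|\le CR^{1-n/q}\|\nabla F\|_{L_q(\Omega\cap Q(x,2R))}.$$
\end{lemma}

\begin{proof}
Note that $\|x-y\|^\beta\le R^\beta/2$. If $\|x-y\|<\delta(x)$, apply Lemma
\ref{L-met}(i) and \eqref{Mor} on $Q(x,\|x-y\|)$.

Otherwise $\delta(x)^\beta\le R^\beta/2$. Choose a curve
$\gamma:[0,1]\to\Omega$ from $x$ to $y$ with
$\len_\beta(\gamma)\le R^\beta/2$. By Lemma \ref{L-met}(iii),
$\delta(x)+\lng\gamma\le R$. Thus $\gamma\subset Q(x,R)$, and
$\delta\le R$ on $\gamma$. As $\beta\le\alpha$, we get
$\len_\alpha(\gamma)\le R^{\alpha-\beta}\len_\beta(\gamma)\le R^\alpha$,
which proves the first claim.

Starting from $t_0=0$, define
$$x_k=\gamma(t_k),\qquad P_k=Q(x_k,\delta(x_k)/2),\qquad
t_{k+1}=\max\{t:\gamma(t)\in P_k\},$$
and stop at the first $m$ with $t_{m+1}=1$. If $t_{k+1}<1$, then
$x_{k+1}\in\partial P_k$. So $\gamma|_{[t_k,t_{k+1}]}$ begins with an arc
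of length $\delta(x_k)/2$ on which $\delta\le\frac32\delta(x_k)$, and its
$\len_\beta$ is at least $\delta(x_k)^\beta/3$. Since $\delta$ is bounded
away from $0$ on $\gamma$, the process stops. Moreover,
$\sum_{k=0}^m\delta(x_k)^\beta\le3\len_\beta(\gamma)+R^\beta\le3R^\beta$.

For $k<j\le m$ we have $\|x_j-x_k\|\ge\delta(x_k)/2$. Hence the centers of
the cubes $P_k$ containing a given point $z$ are $\delta(z)/3$-separated.
They lie in $Q(z,\delta(z))$, so there are at most $7^n$ of them. All $P_k$
lie in $\Omega\cap Q(x,2R)$. By \eqref{Mor} and H\"older's inequality,
\begin{align*}
|F(x)-F(y)|&\le C\sum_k\delta(x_k)^{1-n/q}\|\nabla F\|_{L_q(P_k)}\\
&\le C\Big(\sum_k\delta(x_k)^\beta\Big)^{1-1/q}
\|\nabla F\|_{L_q(\Omega\cap Q(x,2R))}.
\end{align*}
It remains to note that $\beta(1-1/q)=1-n/q$.
\end{proof}

Fix $q\in(n,p)$. By the first claim of the lemma, the identity of $\Omega$
extends to a continuous map $\iota:\OB\to\OA$. It preserves $\ell$, so it
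takes $\DOB$ into $\DOA$. For $f:\DOA\to\R$ and $x\in\Omega$ put
$$
f^\sharp(x)=\sup_{\omega_1,\omega_2\in\DOB}
\frac{|f(\iota\omega_1)-f(\iota\omega_2)|}
{\max_{j=1,2}d_\beta(x,\omega_j)^{1/\beta}} .
$$
This lower semicontinuous function is the function
$f^\sharp_{\infty,\beta,\Omega}$ of \cite{S2}.

\begin{theorem}
Theorems \ref{T-L} and \ref{T-W} remain true when $N_\eta(f;G)$ is replaced
by $\|f^\sharp\|_{L_p(G)}$, for $G=\Omega$ and $G=\Oc_\ve$ respectively.
The constants then depend on $q$ instead of $\eta$.
\end{theorem}

\begin{proof}
{\it (Necessity.)} Only $f^\sharp$ remains to be estimated. Let $f=\tr F$
and $g=\|\nabla F\|^q\chi_\Omega$. Let $M$ be the Hardy--Littlewood maximal
operator. Letting $y\to\omega\in\DOB$ in Lemma \ref{L-chain} and using
Lemma \ref{L-met}(iii), we get
$$|F(x)-f(\iota\omega)|\le C\,d_\beta(x,\omega)^{1/\beta}(Mg(x))^{1/q}.$$
Hence $f^\sharp\le C(Mg)^{1/q}$. Since $M$ is bounded on $L_{p/q}(\RN)$, we
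have $\|f^\sharp\|_{L_p(\Omega)}\le C\|\nabla F\|_{L_p(\Omega)}$.

{\it (Sufficiency.)} Let $\omega\in V_2(Q)$ and
$\tilde\omega=e_\beta(x_Q,\ell(\omega))$. Then $\iota\tilde\omega=\omega$.
By Lemma \ref{L-met}(i) and (ii),
$d_\beta(x,\tilde\omega)\le C(\diam Q)^\beta$ for all $x\in Q$. Hence
$\osc_2(f;Q)\le Cf^\sharp(x)\diam Q$ for all $x\in Q$. Raising this to the
power $p$, integrating over $Q$ and summing over disjoint cubes gives
$N_2(f;G)\le C\|f^\sharp\|_{L_p(G)}$. Now apply Theorems \ref{T-L} and
\ref{T-W} with $\eta=2$.
\end{proof}

\end{document}
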